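\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Be}{\mathcal{B}_\e}
\newcommand{\He}{\mathcal{H}_\e}
\newcommand{\Ea}{\mathcal{E}^\alpha}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the small variance asymptotics for stationary
solutions of the infinitesimal model}
\author{Claude}
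\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calvez, Garnier and Patout proved that the infinitesimal model with
trait-dependent mortality has a locally unique, nearly Gaussian stationary
profile when the variance is small, and they identified the limit of the
corrector to the Gaussian. We give a short, self-contained proof of their
theorem in any dimension. Once the profile is centered at its mode, the
equation becomes an explicit iteration that contracts second derivatives. The
position of the mode is found afterwards from the conservation of the first
moment.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the pairs $(\lambda_\e,F_\e)\in\R\times L^1(\R^d)$, with
$F_\e>0$, that satisfy
\begin{equation}\label{PF}\tag{$PF_\e$}
(\lambda_\e+m(z))F_\e(z)=\Be(F_\e)(z),\qquad z\in\R^d,
\end{equation}
where $\Be$ is the reproduction operator of the infinitesimal model
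\citep{Fisher},
\[
\Be(F)(z)=\frac{1}{\e^d\pi^{d/2}\int F}\iint_{\R^{2d}}
\exp\Big(-\frac1{\e^2}\Big|z-\frac{z_1+z_2}2\Big|^2\Big)
F(z_1)F(z_2)\,dz_1dz_2 .
\]
Here $F_\e$ is the distribution of a trait $z$ in a sexual population, $m$ is
the mortality rate and $\lambda_\e$ is the growth rate. A newborn receives the
average trait of its parents, plus a Gaussian noise of variance $\e^2/2$.

The centered Gaussian density $G_\e$ with covariance $\e^2\,\mathrm{Id}$ is a
fixed point of $\Be$. For small $\e$, \citet{CGP} therefore look for a solution
of the form $F_\e=G_\e e^{-U_\e}$. Let $X$ be a standard Gaussian vector in
$\R^d$, and let $Y=(Y_1,Y_2)$ be the Gaussian vector in $\R^{2d}$ with density
$(\sqrt2\pi)^{-d}e^{-Q}$, where
$Q(y)=\frac12y_1\cdot y_2+\frac34(|y_1|^2+|y_2|^2)$. The equation for the
corrector $U_\e$ is (see Section~\ref{sec:recenter})
\begin{equation}\label{PU}\tag{$PU_\e$}
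\lambda_\e+m=e^{U_\e}J_\e(U_\e),\qquad
J_\e(U)(z)=\frac{\E\,e^{-U(z/2+\e Y_1)-U(z/2+\e Y_2)}}{\E\,e^{-U(\e X)}} .
\end{equation}
This is the problem of the same name in \citet{CGP}, where it is written in
terms of $I_\e(U)(z)=e^{2U(z/2)-U(0)}J_\e(U)(z)$.

We fix $0<\alpha<1$ and set $\omega(z)=(1+|z|)^{-\alpha}$. Derivatives are
measured in operator norm.

\begin{definition}[Space of correctors]
$\Ea$ is the space of functions $u\in\mathcal C^3(\R^d)$ such that $u(0)=0$ and
\[
\|u\|_\alpha=\max\Big(\sup|Du|,\ \sup\frac{|D^2u|}{\omega},\
\sup\frac{|D^3u|}{\omega}\Big)<\infty .
\]
\end{definition}

\begin{definition}[Admissible mortality]\label{def:m}
A function $m\in\mathcal C^3(\R^d)$ is admissible if $m(0)=0$, $Dm(0)=0$,
$D^2m(0)$ is invertible, $\inf(1+m)>0$, and for some constant $C_m$,
\begin{equation}\label{growth}
|D^km|\leq C_m\,\omega\,(1+m),\qquad k=1,2,3 .
\end{equation}
\end{definition}

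\begin{thm}[Existence, local uniqueness and convergence]\label{main}
Let $m$ be admissible.
\begin{itemize}
\item[(i)] There is $R_0>0$ such that, for every $R\geq R_0$ and every $\e$
smaller than some $\e_R>0$, problem \eqref{PU} has exactly one solution
$(\lambda_\e,U_\e)\in\R\times\Ea$ with $\|U_\e\|_\alpha\leq R$.
\item[(ii)] As $\e\to0$, we have $\lambda_\e\to1$ and $U_\e\to U_0$ in
$\mathcal C^2_{\mathrm{loc}}(\R^d)$, where
\[
U_0(z)=\gamma_0\cdot z+\sum_{k\geq0}2^k\log\big(1+m(2^{-k}z)\big),\qquad
\gamma_0=\tfrac12\big(D^2m(0)\big)^{-1}D(\Delta m)(0).
\]
Moreover, $\lambda_\e=1+O(\e^2)$ and $\|D^2U_\e-D^2U_0\|_\infty=O(\e)$.
\end{itemize}
\end{thm}

This contains the main theorem of \citet{CGP}, which is stated for
$\alpha\leq2/5$, for one ball of $\Ea$, and for a non-degenerate local minimum
of $m$ (they remark that maxima can be treated as well). The larger range of
$\alpha$, the saddle points and the rates require no extra work.

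\begin{remark}
In \citet{CGP} the positivity of $1+m$ is first stated pointwise, and then in
the uniform form used here, as a compatibility condition. The uniform form is
necessary for their conclusion. Indeed, suppose that $D^2m(0)>0$ and that
\eqref{PU} has solutions in a fixed ball of $\Ea$ for all small $\e$.
Integrating \eqref{PF} gives
\[
(1-\lambda_\e)\,\E\,e^{-U_\e(\e X)}=\E\big[m(\e X)e^{-U_\e(\e X)}\big]
=\tfrac{\e^2}2\Delta m(0)+o(\e^2)>0 .
\]
Since $\lambda_\e+m>0$, it follows that $\inf(1+m)\geq1-\lambda_\e>0$.
\end{remark}

The limit $U_0$ was first obtained by formal expansions, see \citet{Garnier}.
The obstacle to a proof is that the limiting equation
$1+m(z)=\exp(U(z)-2U(z/2))$ does not see the linear part of $U$. In
\citet{CGP} this linear part is an implicit function of the rest of $U$, and
it depends on third derivatives at leading order. The contraction must then be
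proved up to order three, for a mapping defined by an infinite series. Further
arguments are needed to pass to the limit in the third derivative and to treat
$d>1$. \citet{Patout} extended this perturbative analysis to the Cauchy
problem.

The closest later work is that of \citet{HM}. By a Hermite expansion, they
obtain existence and local uniqueness more directly, in dimension one and in
the space $L^2(G_\e^{-1}dz)$. They also prove stability, which we do not
address. Their theorems do not give pointwise bounds on $\log(F_\e/G_\e)$ or
the convergence of the corrector, so they do not imply Theorem~\ref{main}.

Our proof removes the linear part instead of solving for it. Adding a linear
function to $U$ amounts to translating the Gaussian, and $\Be$ commutes with
translations. We can therefore center $F_\e$ at its mode $\beta$ and translate
$m$. Then $\beta$ is obtained by inverting $Dm$ near the origin, and it depends
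only weakly on the corrector. The equation can be iterated as it stands, and
one estimate (Proposition~\ref{prop:T}) gives both an invariant set and a
contraction. The vector $\gamma_0$ plays no role in the construction. It
appears at the end, as the limit of $-\beta/\e^2$.

Several ingredients are borrowed. The tilted Gaussian measure of
Section~\ref{sec:T}, and the gain of a factor $1/2$ at each differentiation,
come from \citet{CGP}. The equation for the first moment was used to follow the
mean trait by \citet{Raoul} and \citet{GHM}. Absorbing a neutral mode in a
symmetry parameter is the classical idea of modulation \citep{Weinstein}, and
it is standard to combine bounds in a strong norm with contraction in a weak
one \citep{Majda}. No result from these works is used in the proof.

\section{Reformulation as a fixed point problem}

Throughout, $R>0$ is a radius and $\e\leq1$ is small enough in terms of
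$d,\alpha,m,R$. The constants $C$, and those in $O(\cdot)$, depend only on
$d,\alpha,m,R$. For a function $f$ of the Gaussian variable $y$ (in $\R^d$ or
$\R^{2d}$) we write
\[
f=O_*(r)\qquad\text{if}\qquad |f(y)|\leq Cr\,e^{C|y|}\ \text{ for all }y .
\]
Such bounds can be multiplied, and they imply $\E|f|=O(r)$. They also justify
all the differentiations under the expectation below. By \eqref{growth},
$\log(1+m)$ is Lipschitz, and hence
\begin{equation}\label{expm}
|D^km(z)|\leq Ce^{C|z|},\qquad 0\leq k\leq3 .
\end{equation}

\subsection{Recentering the profile}\label{sec:recenter}

Up to the factor $\int F$, the function $\Be(F)$ is the density of
$(Z_1+Z_2)/2+\e X/\sqrt2$, where $Z_1,Z_2,X$ are independent and each $Z_j$ has
density $F/\int F$. Thus $\Be(F)$ is smooth and has the same mass and first
moment as $F$. Also, $\Be$ is one-homogeneous and commutes with translations.
The change of variables $z_j=z/2+\e y_j$ gives
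\[
\frac1{\e^2}\Big|z-\frac{z_1+z_2}2\Big|^2+\frac{|z_1|^2+|z_2|^2}{2\e^2}
=\frac{|z|^2}{2\e^2}+Q(y),
\]
so that, for every Lipschitz function $U$,
\begin{equation}\label{BJ}
\Be(G_\e e^{-U})=G_\e\,J_\e(U).
\end{equation}
In particular $J_\e(U)$ is smooth and positive, and \eqref{PU} is \eqref{PF}
divided by $F_\e$.

Now let $\beta\in\R^d$, and suppose that $U$ and $V$ are related by
\begin{equation}\label{UV}
U(z)=V(z-\beta)-V(-\beta)-\frac{\beta\cdot z}{\e^2}.
\end{equation}
Then $G_\e e^{-U}$ is a constant multiple of $(G_\e e^{-V})(\cdot-\beta)$.
Consequently $(\lambda,U)$ solves \eqref{PU} if and only if $(\lambda,\beta,V)$
solves
\begin{equation}\label{PV}\tag{$PV_\e$}
\lambda+m(\beta+z)=e^{V(z)}J_\e(V)(z),\qquad z\in\R^d .
\end{equation}
We use the free parameter $\beta$ to impose $DV(0)=0$.

\subsection{The two parameters and the fixed point mapping}

We work in the convex set
\[
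\V_R=\{V\in\Ea:\ DV(0)=0,\ \|V\|_\alpha\leq R\},
\]
and measure distances with
\[
N(H)=\sup_{z\in\R^d}e^{-|z|}\,|D^2H(z)| .
\]
The exponential weight is chosen because it survives integration along rays: if
$H(0)=0$ and $DH(0)=0$, then
\begin{equation}\label{low}
|H(z)|,\ |DH(z)|\leq N(H)\,(e^{|z|}-1).
\end{equation}
By the inverse function theorem, we can fix an open neighborhood
$\Omega\subset B(0,1)$ of $0$ that $Dm$ maps diffeomorphically onto a ball
centered at $0$, with a Lipschitz inverse.

For $V\in\V_R$, equation \eqref{PV} and its gradient at $z=0$ read
\begin{equation}\label{param}
\lambda+m(\beta)=J_\e(V)(0),\qquad Dm(\beta)=DJ_\e(V)(0).
\end{equation}

\begin{lem}[The parameters $\lambda$ and $\beta$]\label{lem:param}
For every $V\in\V_R$, system \eqref{param} has a unique solution
$(\lambda_V,\beta_V)\in\R\times\Omega$. For $V,W\in\V_R$,
\[
|\lambda_V-1|+|\beta_V|\leq C\e,\qquad
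|\lambda_V-\lambda_W|+|\beta_V-\beta_W|\leq C\e\,N(V-W).
\]
\end{lem}

\begin{proof}
Since $Y_1$ and $Y_2$ are exchangeable, $J_\e(V)(0)=a_1/a_0$ and
$DJ_\e(V)(0)=-a_2/a_0$, where
\[
a_0=\E\,e^{-V(\e X)},\qquad a_1=\E\,e^{-V(\e Y_1)-V(\e Y_2)},\qquad
a_2=\E\big[DV(\e Y_1)\,e^{-V(\e Y_1)-V(\e Y_2)}\big].
\]
Differentiate these quantities along the segment from $W$ to $V$, and let
$H=V-W$. The exponentials and the gradient in $a_2$ are $O_*(1)$, while
$H(\e y)$ and $DH(\e y)$ are $O_*(\e N(H))$ by \eqref{low}. Hence each $a_i$ is
$C\e$-Lipschitz on $\V_R$ with respect to $N$. At $V=0$ we have
$(a_0,a_1,a_2)=(1,1,0)$, and $N\leq R$ on $\V_R$. Therefore the pair
$(J_\e(V)(0),DJ_\e(V)(0))$ stays within $C\e$ of $(1,0)$ and is
$C\e$-Lipschitz too. It remains to take
$\beta_V=(Dm|_\Omega)^{-1}(DJ_\e(V)(0))$ and
$\lambda_V=J_\e(V)(0)-m(\beta_V)$.
\end{proof}

\begin{definition}[The mapping $\He$]
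Let $\ell_{\lambda,\beta}(z)=\log(\lambda+m(\beta+z))$ and
$T_\e(V)=-\log J_\e(V)$. For $V\in\V_R$, we set
\[
\He(V)=\ell_{\lambda_V,\beta_V}+T_\e(V).
\]
\end{definition}

As $\inf(1+m)>0$ and $\lambda_V=1+O(\e)$, the function $\He(V)$ is well defined
and of class $\mathcal C^3$. By \eqref{param}, it vanishes at $0$ together with
its gradient. Moreover, for $(\lambda,\beta,V)\in\R\times\Omega\times\V_R$,
\begin{equation}\label{equiv}
(\lambda,\beta,V)\text{ solves \eqref{PV}}\quad\Longleftrightarrow\quad
V=\He(V)\ \text{ and }\ (\lambda,\beta)=(\lambda_V,\beta_V).
\end{equation}

The proof now has three steps.
\begin{itemize}[label=$\triangleright$]
\item Section~\ref{sec:T} shows that $T_\e(V)$ behaves like $2V(\cdot/2)$.
\item Section~\ref{sec:H} deduces that $\He$ is a contraction and has an
invariant set.
\item Section~\ref{sec:end} constructs the solution, locates $\beta$, and
returns to $U_\e$.
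\end{itemize}

\section{Analysis of the integral term $T_\e$}\label{sec:T}

\begin{prop}[Estimates on $T_\e$]\label{prop:T}
For all $V,W\in\V_R$ and $z\in\R^d$,
\begin{align}
|DT_\e(V)(z)-DV(z/2)|+|D^2T_\e(V)(z)-\tfrac12D^2V(z/2)|
&\leq C\e\,\omega(z),\label{T12}\\
|D^3T_\e(V)(z)|&\leq\Big(2^{\alpha-2}\sup\frac{|D^3V|}{\omega}+C\e\Big)
\omega(z),\label{T3}\\
N\big(T_\e(V)-T_\e(W)\big)&\leq(\tfrac12+C\e)\,N(V-W).\label{TN}
\end{align}
\end{prop}

\begin{proof}
Let $H=V-W$ and $V_s=W+sH\in\V_R$ for $0\leq s\leq1$. Put
\[
S(z,s,y)=V_s(z/2+\e y_1)+V_s(z/2+\e y_2),\qquad
T(z,s)=-\log\E\,e^{-S(z,s,Y)} .
\]
Then $T(z,s)$ and $T_\e(V_s)(z)$ differ by a function of $s$ alone. Define
$\av f=\E[fe^{-S}]/\E[e^{-S}]$. Since $|S-2V_s(z/2)|\leq2R|y|$, the density
$e^{-S}/\E[e^{-S}]$ is $O_*(1)$. Hence, uniformly in $(z,s)$,
\[
f=O_*(r)\quad\Longrightarrow\quad\av{|f|}=O(r).
\]
Let the subscripts $a,b,c$ denote derivatives along unit vectors in $z$, or
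with respect to $s$, and write $\tS_a=S_a-\av{S_a}$. The rule
$\p_a\av f=\av{f_a}-\av{f\tS_a}$ gives
\begin{equation}\label{cumul}
\begin{gathered}
T_a=\av{S_a},\qquad T_{ab}=\av{S_{ab}}-\av{\tS_a\tS_b},\\
T_{abc}=\av{S_{abc}}-\av{S_{ab}\tS_c}-\av{S_{ac}\tS_b}-\av{S_{bc}\tS_a}
+\av{\tS_a\tS_b\tS_c}.
\end{gathered}
\end{equation}
In each formula, every term after the first contains a factor $\tS$. We show
that these factors are of order $\e$.

\medskip\noindent$\triangleright$ \textbf{Proof of \eqref{T12} and \eqref{T3}.}
Let $a,b,c$ be directions in $z$. From $1+|z|\leq2(1+|z/2+w|)(1+|w|)$ we get
\[
\omega(z/2+w)\leq2^\alpha(1+|w|)\,\omega(z),\qquad w\in\R^d .
\]
Each derivative in $z$ brings out a factor $1/2$. By the mean value theorem,
\begin{gather*}
S_a=\p_aV_s(z/2)+O_*(\e\omega(z)),\qquad
S_{ab}=\tfrac12\p_{ab}V_s(z/2)+O_*(\e\omega(z)),
\end{gather*}
and directly,
\[
|S_{abc}|\leq2^{\alpha-2}(1+\e|y|)\,\omega(z)\sup\frac{|D^3V_s|}{\omega}.
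\]
In particular,
\begin{equation}\label{small}
\tS_a=O_*(\e\omega(z)),\qquad S_{ab}=O_*(1).
\end{equation}
So all the terms of \eqref{cumul} that contain a factor $\tS$ are
$O(\e\omega(z))$. Taking $s=1$, we obtain \eqref{T12} and \eqref{T3}.

\medskip\noindent$\triangleright$ \textbf{Proof of \eqref{TN}.}
Keep $a,b$ as directions in $z$, and let $c$ be the derivative in $s$, so that
$S_c=H(z/2+\e y_1)+H(z/2+\e y_2)$. Set $n=N(H)e^{|z|}$. By \eqref{low} and the
definition of $N$, both $|DH|$ and $|D^2H|$ are at most $ne^{|w|}$ at the point
$z/2+w$. Therefore $S_c=2H(z/2)+O_*(\e n)$, and
\[
\tS_c=O_*(\e n),\qquad S_{ac},\,S_{bc}=O_*(n),\qquad
|S_{abc}|\leq\tfrac12ne^{\e|y|}=\tfrac12n+O_*(\e n).
\]
Together with \eqref{small} and \eqref{cumul}, this gives
$|T_{abc}|\leq(\frac12+C\e)n$. Integrating over $s\in[0,1]$ yields \eqref{TN}.
\end{proof}

\section{Analysis of the mapping $\He$}\label{sec:H}

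We first record two bounds on $\ell_{\lambda,\beta}$. Let
$\delta=\frac12\inf(1+m)$, and restrict the parameters to
$|\lambda-1|\leq\delta$ and $|\beta|\leq1$. Then
$\lambda+m\geq\frac12(1+m)\geq\delta$ and $\omega(\beta+z)\leq2\omega(z)$. For
$k=1,2,3$, the derivative $D^k\ell_{\lambda,\beta}$ is a polynomial without
constant term in the ratios $D^jm/(\lambda+m)$, $1\leq j\leq k$, evaluated at
$\beta+z$. By \eqref{growth}, there is a constant $M$, \emph{independent of
$R$}, such that
\begin{equation}\label{ell}
|D^k\ell_{\lambda,\beta}|\leq M\omega,\qquad k=1,2,3 .
\end{equation}
Likewise, $D_\beta D^2\ell_{\lambda,\beta}=D^3\ell_{\lambda,\beta}$ and
$\p_\lambda D^2\ell_{\lambda,\beta}=D^2\big[(\lambda+m(\beta+\cdot))^{-1}\big]$
are uniformly bounded, so
\begin{equation}\label{ellLip}
\|D^2\ell_{\lambda,\beta}-D^2\ell_{\lambda',\beta'}\|_\infty
\leq C\big(|\lambda-\lambda'|+|\beta-\beta'|\big).
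\end{equation}

\begin{prop}[Contraction]\label{prop:contr}
For all $V,W\in\V_R$, we have $N(\He(V)-\He(W))\leq\frac34N(V-W)$.
\end{prop}

\begin{proof}
By \eqref{ellLip}, Lemma~\ref{lem:param} and \eqref{TN}, the left-hand side is
at most $(\frac12+C\e)N(V-W)$.
\end{proof}

Next, define
\[
\rho=\frac{M+1}{1-2^{\alpha-1}},\qquad
\kappa=\frac{M+1}{(4/3)^\alpha-1},\qquad R_*=\rho+\kappa,
\]
\[
\K=\big\{V\in\V_{R_*}:\ |DV|\leq R_*-\kappa\omega,\quad
|D^2V|\leq\rho\,\omega,\quad|D^3V|\leq\rho\,\omega\big\}.
\]
Note that $R_*-\kappa\omega\geq\rho$. In particular $0\in\K$.

\begin{prop}[Invariant set]\label{prop:inv}
For $\e$ small enough, $\He(\K)\subset\K$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:T} with $R=R_*$, and with $\e$ so small that
$C\e\leq1$ there. Let $V\in\K$. Since $\omega(z/2)\leq2^\alpha\omega(z)$, the
bounds \eqref{ell}, \eqref{T12} and \eqref{T3} give
\[
|D^k\He(V)|\leq(M+2^{\alpha-1}\rho+1)\,\omega=\rho\,\omega,\qquad k=2,3 .
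\]
As $D\He(V)(0)=0$, it follows that $|D\He(V)|\leq\rho\leq R_*-\kappa\omega$ on
the unit ball. For $|z|\geq1$ we have $\omega(z/2)\geq(4/3)^\alpha\omega(z)$,
so \eqref{ell} and \eqref{T12} give
\[
|D\He(V)(z)|\leq R_*-\kappa\,\omega(z/2)+(M+1)\,\omega(z)
\leq R_*-\kappa\,\omega(z).\qedhere
\]
\end{proof}

\section{Existence, local uniqueness and convergence of $U_\e$}\label{sec:end}

\subsection{Solving problem \texorpdfstring{\eqref{PV}}{(PV)}}

In this subsection we take $R=R_*$. The iterates $V_n=\He^n(0)$ belong to $\K$
by Proposition~\ref{prop:inv}, and they form a Cauchy sequence for $N$ by
Proposition~\ref{prop:contr}. By \eqref{low} they converge in
$\mathcal C^2_{\mathrm{loc}}$ to a function $V_\e$. By Lemma~\ref{lem:param},
$(\lambda_{V_n},\beta_{V_n})$ converges to a pair $(\lambda_\e,\beta_\e)$ with
$|\lambda_\e-1|+|\beta_\e|\leq C\e$. In particular $\beta_\e\in\Omega$. Since
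$|V_n(z)|\leq R_*|z|$, dominated convergence applies to
\[
\lambda_{V_n}+m(\beta_{V_n}+z)=e^{V_{n+1}(z)}J_\e(V_n)(z),
\]
and shows that $(\lambda_\e,\beta_\e,V_\e)$ solves \eqref{PV}. As
$J_\e(V_\e)$ is smooth and positive, this equation shows that $V_\e$ is of
class $\mathcal C^3$. The bounds that define $\K$ pass to the limit, the third
one as a bound on the increments of $D^2V_n$. Thus $V_\e\in\K$.

\begin{lem}[Position of the mode]\label{lem:mode}
As $\e\to0$, we have $\lambda_\e=1+O(\e^2)$ and
$\beta_\e=-\e^2\gamma_0+o(\e^2)$.
\end{lem}

\begin{proof}
Let $F=G_\e e^{-V_\e}$. By \eqref{PV} and \eqref{BJ},
$(\lambda_\e+m(\beta_\e+\cdot))F=\Be(F)$, and $\Be(F)$ has the same mass and
first moment as $F$. With $g(x)=\lambda_\e-1+m(\beta_\e+\e x)$, this means that
\[
\E\big[g(X)e^{-V_\e(\e X)}\big]=0,\qquad
\E\big[Xg(X)e^{-V_\e(\e X)}\big]=0 .
\]
Both $m$ and $V_\e$ vanish at $0$ together with their gradients, and
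$\beta_\e=O(\e)$. Using \eqref{expm} and $\|V_\e\|_\alpha\leq R_*$, we get
\[
m(\beta_\e+\e x)=O_*(\e^2),\qquad e^{-V_\e(\e x)}=1+O_*(\e^2).
\]
The first identity now gives $\lambda_\e-1=O(\e^2)$, so $g=O_*(\e^2)$. The
second one then gives $\E[Xg(X)]=O(\e^4)$. By Gaussian integration by parts,
$\E[Xg(X)]=\e\,\E\,Dm(\beta_\e+\e X)$. We expand around $\beta_\e$, where the
linear term has zero mean:
\[
O(\e^3)=\E\,Dm(\beta_\e+\e X)
=Dm(\beta_\e)+\e^2\,\E\int_0^1(1-t)\,D^3m(\beta_\e+t\e X)[X,X,\cdot\,]\,dt .
\]
By \eqref{expm} and dominated convergence, the last expectation tends to
$\frac12D(\Delta m)(0)$. Hence
$Dm(\beta_\e)=-\frac{\e^2}2D(\Delta m)(0)+o(\e^2)$. We conclude by applying
$(Dm|_\Omega)^{-1}$, whose derivative at $0$ is $(D^2m(0))^{-1}$.
\end{proof}

\subsection{Back to problem \texorpdfstring{\eqref{PU}}{(PU)} --
Theorem~\ref{main}(i)}\leavevmode

\medskip\noindent$\triangleright$ \textbf{Existence.}
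Define $U_\e$ from $(\beta_\e,V_\e)$ by \eqref{UV}. Then $(\lambda_\e,U_\e)$
solves \eqref{PU}, and $U_\e(0)=0$. By Lemma~\ref{lem:mode} and the inequality
$\omega(z-\beta_\e)\leq2\omega(z)$, we have, for small $\e$,
\[
\|U_\e\|_\alpha\leq R_0:=2R_*+|\gamma_0|+1 .
\]

\medskip\noindent$\triangleright$ \textbf{Uniqueness.}
Let $R\geq R_0$, and let $(\lambda,U)$ be any solution of \eqref{PU} with
$U\in\Ea$ and $\|U\|_\alpha\leq R$. As $U$ is Lipschitz, the function
$|z|^2/(2\e^2)+U(z)$ attains its minimum at some point $\beta$. There
$\beta=-\e^2DU(\beta)$, so $|\beta|\leq R\e^2$, and $\beta\in\Omega$ for $\e$
small in terms of $R$. The function
\[
V(z)=U(\beta+z)-U(\beta)-DU(\beta)\cdot z
\]
belongs to $\V_{2R}$ and satisfies \eqref{UV}. Hence $(\lambda,\beta,V)$ solves
\eqref{PV}. By \eqref{equiv}, both $V$ and $V_\e$ are fixed points of $\He$ in
$\V_{2R}$. Proposition~\ref{prop:contr}, applied with radius $2R$, shows that
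$V=V_\e$. Then $(\lambda,\beta)=(\lambda_\e,\beta_\e)$ by \eqref{equiv}, and
$U=U_\e$ by \eqref{UV}. \qed

\subsection{The limit $\e\to0$ -- Theorem~\ref{main}(ii)}

The estimate on $\lambda_\e$ is part of Lemma~\ref{lem:mode}. The function
$\ell=\ell_{1,0}=\log(1+m)$ has a bounded Hessian and vanishes at $0$ together
with its gradient. So the series defining $U_0$ converges in
$\mathcal C^2_{\mathrm{loc}}$, and $U_0(0)=0$, $DU_0(0)=\gamma_0$. From
$V_\e=\He(V_\e)$, \eqref{ellLip} and \eqref{T12} we get, uniformly in $z$,
\[
D^2V_\e(z)=D^2\ell(z)+\tfrac12D^2V_\e(z/2)+O(\e).
\]
Since $D^2V_\e$ is bounded, we can iterate this identity:
\[
D^2V_\e(z)=\sum_{k\geq0}2^{-k}D^2\ell(2^{-k}z)+O(\e)=D^2U_0(z)+O(\e).
\]
Finally, \eqref{UV}, the inclusion $V_\e\in\K$ and Lemma~\ref{lem:mode} give
\[
\|D^2U_\e-D^2V_\e\|_\infty\leq\rho\,|\beta_\e|=O(\e^2),\qquad
DU_\e(0)=DV_\e(-\beta_\e)-\frac{\beta_\e}{\e^2}\longrightarrow\gamma_0 .
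\]
Thus $\|D^2U_\e-D^2U_0\|_\infty=O(\e)$. As $U_\e(0)=U_0(0)$ and
$DU_\e(0)\to DU_0(0)$, we conclude that $U_\e\to U_0$ in
$\mathcal C^2_{\mathrm{loc}}(\R^d)$. \qed

\end{document}
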